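# Two Segments and Three: Negative Epistasis and the Mutation Load

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study large populations in which deleterious mutations interact with negative epistasis. With two loci, recombination cannot lower equilibrium mean fitness in such a population, and this fact underlies the mutational explanation of sex. We determine exactly when it extends to many loci. It extends if the genome consists of two non-recombining segments, and it fails, at a stable equilibrium, for every recombination pattern with three or more. The worst-case ratio of sexual to asexual mean fitness is $2^{2-M}$ for $M$ chromosomes without crossing over, and $e^{-\ell}$ for one chromosome of map length $\ell$.

## 1 Introduction

> *All happy families are alike; each unhappy family is unhappy in its own way.*
> Tolstoy, *Anna Karenina*

The deterministic mutation hypothesis is one of the leading explanations of sexual reproduction. It assumes *negative epistasis*: a deleterious mutation does more harm when other mutations are present. Selection then keeps mutations apart, and recombination brings them back together, so that a single death removes several of them. The conclusion is that a sexual population has a higher equilibrium mean fitness than an asexual one.

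For two loci this conclusion is a theorem, which goes back to Eshel and Feldman (1970). For many loci it rests on approximations, numerical work and special fitness functions. To our knowledge, the general statement has been neither proved nor refuted. Suppose that every mutation is deleterious, and that every pair interacts negatively on every background. Can recombination lower the mean fitness at mutation–selection balance?

The answer depends on how the genome is transmitted. Divide it into *segments*, the maximal blocks that recombination never breaks. Let $r_0>0$ be the probability that an offspring receives all segments from one parent. Our main results (Theorems 1–2) bound the ratio of sexual to asexual mean fitness from both sides:

1. *Guarantee*: the ratio is at least $r_0$ plus the probability that any given segment is exchanged on its own.
2. *Attainability*: at stable equilibria, the ratio comes arbitrarily close to $r_0$ plus the probability of the most frequent exchange.

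With two segments both quantities equal one, so the classical theorem holds however many loci the segments contain. With three or more segments both are less than one, and the theorem fails.

We apply these results to two standard genetic systems. For independently assorting chromosomes the two bounds coincide. With three chromosomes, for example, sex can come arbitrarily close to halving mean fitness, before any cost of males is counted. For a chromosome with Poisson crossovers, the worst-case ratio is the probability of having no crossover at all.

Our counterexamples are extreme. They have very many loci, strong selection and a very large genomic mutation rate. They show that the sign of epistasis cannot by itself justify the hypothesis, and we do not claim that they describe any organism.

Section 2 reviews earlier work and Section 3 sets up the model. Section 4 proves a monotonicity property of haplotypes, and Section 5 presents the main results. Section 6 treats incomplete linkage and threshold selection, and Section 7 concludes. The proof of Theorem 2 is in the Appendix.

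## 2 Related Literature

The theory of mutation load begins with Haldane (1937). Kimura and Maruyama (1966) observed that the asexual load does not depend on epistasis, and they showed in a quadratic model that synergistic epistasis reduces the sexual load. Kondrashov (1982, 1988) built the deterministic mutation hypothesis on this comparison, and Charlesworth (1990) quantified it using a normal approximation. In these models fitness depends only on the number of mutations.

The exact theory concerns two loci. Eshel and Feldman (1970) showed that epistasis passes its sign on to the linkage disequilibrium. Feldman, Christiansen and Brooks (1980) drew the consequences at mutation–selection balance. Barton (1995) treated many loci in quasi-linkage equilibrium. These last two papers, and Otto and Feldman (1997), also show that a modifier that increases recombination need not spread under negative epistasis. That is a separate question from the comparison of mean fitnesses studied here.

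Recombination is known to be harmful on some rugged or ridged landscapes (Kondrashov and Kondrashov, 2001; de Visser, Park and Krug, 2009; Park and Krug, 2011; Nowak et al., 2014). Those examples rely on sign epistasis, and ours have none. Our hypothesis is universal negative epistasis of log-fitness, in the terminology of Crona, Krug and Srivastava (2023). Weissman (2026) recently showed that a different two-locus principle, the instability of haploid polymorphism, fails with three loci. His model has no mutation, and our construction is unrelated to his.

We use two familiar devices. In Section 4 we write recombination as a linear map that redraws the background of a focal segment from the population, as in the partner dynamics of Arigapudi, Edhan, Heller and Hellman (2022). Our counterexamples are assembled from incompatibilities of the Dobzhansky–Muller kind.

## 3 Model

### 3.1 Basic Setup

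Let $D$ be a set of $M\ge2$ *segments*. Segment $d$ carries a finite set $L_d$ of loci, and $L$ is the disjoint union of these sets. A haploid *genotype* $g\subseteq L$ is the set of loci that carry a mutation, so $\emptyset$ is the wild type. For $I\subseteq D$, let $g_I$ be the part of $g$ in the segments of $I$. We write $g_d$ for $g_{\{d\}}$ and $g_{-d}$ for the rest of $g$. A *state* $y$ is a probability distribution on genotypes, and $y_I$ is its marginal on $I$.

A *recombination pattern* is a probability distribution $r$ on subsets of $D$ with $r(I)=r(I^c)$. An offspring draws two independent parents, and with probability $r(I)$ it takes $I$ from the first and $I^c$ from the second. The offspring distribution is
$$R(y)=\sum_{I\subseteq D}r(I)\,y_I\otimes y_{I^c}.$$
Let $\mathcal C$ be the collection of nonempty proper subsets of $D$. Put
$$r_0=2r(\emptyset),\qquad \rho(I)=2r(I)\quad(I\in\mathcal C).$$
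Thus $\rho(I)$ is the probability of the *cut* $\{I,I^c\}$. We assume that $r_0>0$. We also assume that any two segments are separated by some cut of positive probability, since otherwise they can be merged.

**Example 1** (Three chromosomes). Three chromosomes assort independently and have no crossing over. Then $r(I)=1/8$ for all $I$, so $r_0=1/4$, and each of the three cuts has probability $1/4$. ⧫

### 3.2 Selection and Mutation

Locus $i$ mutates irreversibly with probability $\mu_i\in(0,1)$ per generation, independently of the other loci. Genotype $g$ has fitness $w(g)>0$, with $w(\emptyset)=1$. We call $(L,w,\mu)$ a *landscape*.

**Definition 1.** A landscape is *admissible* if it satisfies:

1. *Negative epistasis*: $w(g\cup\{i,i'\})\,w(g)\le w(g\cup\{i\})\,w(g\cup\{i'\})$ for all $g$ and all distinct $i,i'\notin g$.
2. *Selection outweighs mutation*: $w(\{i\})<1-\mu_i$ for all $i$.

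It is *strictly pairwise* if, in addition, $w(g)=\prod_{i\in g}w(\{i\})\prod_{\{i,i'\}\subseteq g}e_{ii'}$ with $0<e_{ii'}<1$ for all pairs. ⧫

On an admissible landscape every mutation is deleterious on every background, so the wild type is the only fitness peak.

### 3.3 The Dynamics

A generation consists of recombination, mutation and selection, in that order. Put
$$w^*=\prod_{i\in L}(1-\mu_i),\qquad \tilde w(g)=\frac{w(g)}{\prod_{i\in g}(1-\mu_i)},$$
and define the matrix
$$A(g,f)=\tilde w(g)\prod_{i\in g\setminus f}\mu_i\quad\text{if }f\subseteq g,\qquad A(g,f)=0\quad\text{otherwise}.$$
Mutation followed by selection is the linear map $w^*A$. The next state $y'$ is therefore given by
$$\lambda(y)\,y'=A\,R(y),\tag{1}$$
where the normalising factor $\lambda(y)$ is the mean fitness divided by $w^*$.

### 3.4 Balance and Stability

**Definition 2.** A *balance* is a fixed point $y$ of (1) with $y(\emptyset)>0$. It is *stable* if all eigenvalues of the Jacobian of (1) on the simplex have modulus less than one. ⧫

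A balance has full support, because $A(g,\emptyset)>0$ for every $g$. A stable balance is asymptotically stable. We will use the following standard fact.

**Lemma 1.** *Suppose that a smooth self-map of the simplex has a fixed point at which the Jacobian has spectral radius less than one. Then every self-map that is sufficiently $C^1$-close to it near that point has a nearby fixed point with the same property.*

*Proof.* Choose a norm in which the Jacobian is a strict contraction. The intersection of a small closed ball with the simplex is convex, and every sufficiently close map contracts this set into itself. ∎

## 4 Haplotype Monotonicity

With many loci, the signs of linkage disequilibria are hard to control, because recombination takes mixtures of distributions. We use instead a *linear* inequality, which mixtures preserve.

Fix a segment $d$. Let $A_d$ apply mutation and selection to $d$ as if the rest of the genome were free of mutations, and leave the rest unchanged:
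$$A_d(g,f)=A(g_d,f_d)\,\mathbf 1\{g_{-d}=f_{-d}\}.$$
Define $A_{-d}$ in the same way for the complement of $d$. Inequalities between vectors and between matrices are entrywise.

**Proposition 1.** *On an admissible landscape:*

1. *If $A_dy\ge y$, then $A_dR(y)\ge R(y)$ and $A_dy'\ge y'$.*
2. *Every balance satisfies $A_dy\ge y$.*

*Proof.* We have $A=\Gamma A_dA_{-d}$, where $\Gamma$ is diagonal with entries $w(g)/\big(w(g_d)w(g_{-d})\big)$. By negative epistasis, these entries do not increase when mutations are added to $g_d$. Since $A_d$ only adds mutations to $g_d$, it follows that $A_d\Gamma\ge\Gamma A_d$. The matrices $A_d$ and $A_{-d}$ commute, so
$$A_dA\ge AA_d.\tag{2}$$

Next define the nonnegative linear map
$$\mathcal S v=\sum_{I\ni d}2r(I)\,v_I\otimes y_{I^c}.$$
It satisfies $\mathcal Sy=R(y)$. It acts only on segments other than $d$, so it commutes with $A_d$. Together with (2), this proves Part 1.

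For Part 2, let $\lambda y=A\mathcal Sy$ and put $v=A_dy-y$. By (2), $\lambda v\ge A\mathcal Sv$. Moreover, $v(g)=0$ whenever $g_d=\emptyset$.

Suppose that $c=\max_g\big(-v(g)/y(g)\big)$ is positive. Then $v\ge-c\,y^+$, where $y^+(g)=y(g)\mathbf 1\{g_d\ne\emptyset\}$. The vector $\mathcal S(y-y^+)$ is nonnegative and has positive mass at $\emptyset$, so every entry of $A\mathcal S(y-y^+)$ is positive. Hence
$$\lambda v\ \ge\ -c\,A\mathcal Sy^+\ >\ -c\,A\mathcal Sy\ =\ -c\lambda y$$
in every entry. This contradicts the choice of $c$. ∎

## 5 Characterisation of the Worst-Case Load

### 5.1 Benchmark Results

Without recombination, (1) becomes $\lambda y'=Ay$. On an admissible landscape $A$ is triangular, with diagonal entry $1$ at $\emptyset$ and smaller diagonal entries elsewhere. This gives the classical asexual benchmark.

**Fact 1** (Kimura and Maruyama, 1966). *An asexual population that contains the wild type converges to a unique balance, at which mean fitness is $w^*$.*

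At a balance of (1), $\lambda$ is therefore the ratio of sexual to asexual mean fitness.

**Fact 2** (Eshel and Feldman, 1970; Feldman, Christiansen and Brooks, 1980). *With two loci and negative epistasis, the linkage disequilibrium at a balance is nonpositive, and hence $\lambda\ge1$.*

Let $\lambda_*(r)$ be the infimum of $\lambda$ over all admissible landscapes, with any number of loci, and over all their stable balances. We ask when $\lambda_*(r)\ge1$.

### 5.2 Main Results

Define
$$\underline\lambda=r_0+\max_{d\in D}\rho(\{d\}),\qquad \overline\lambda=r_0+\max_{I\in\mathcal C}\rho(I).$$

**Theorem 1.** *On every admissible landscape:*

1. *Every balance has $\lambda\ge\underline\lambda$.*
2. *The trajectory $y^0,y^1,\dots$ that starts from the pure wild type satisfies $\prod_{s<\tau}\lambda(y^s)\ge\underline\lambda^{\tau}$ for all $\tau$.*

**Theorem 2.** *For every $\lambda_0>\overline\lambda$ and every $\varepsilon>0$, there is a strictly pairwise admissible landscape with a stable balance at which $|\lambda-\lambda_0|<\varepsilon$.*

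*Proof of Theorem 1.* Let $d$ attain the maximum in $\underline\lambda$, and let $\pi(v)=\sum_{g\subseteq L_d}v(g)$ be the mass that is free of mutations outside $d$. With probability $\underline\lambda$, an offspring takes all segments other than $d$ from one parent. Hence $\pi(R(y))\ge\underline\lambda\,\pi(y)$.

The rows of $A$ and $A_d$ agree at every $g\subseteq L_d$. If $A_dy\ge y$, Proposition 1 therefore gives
$$\lambda(y)\,\pi(y')=\pi\big(A_dR(y)\big)\ge\pi\big(R(y)\big)\ge\underline\lambda\,\pi(y).$$
At a balance we have $A_dy\ge y$ and $\pi(y')=\pi(y)>0$, which proves Part 1.

The pure wild type satisfies $A_dy^0\ge y^0$, so the displayed inequality holds in every generation of its trajectory. Multiplying these inequalities and using $\pi(y^\tau)\le1=\pi(y^0)$ proves Part 2. ∎

*Sketch of proof for Theorem 2.* (The complete proof is in the Appendix.) We divide the loci into many *families*, each spread over all segments. Mutations in one family act almost multiplicatively, and mutations from different families are almost lethal together. A typical adult carries many mutations, all from one family.

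Two random parents nearly always belong to different families, so nearly all recombinants die. They carry about the average number of mutations, so their deaths do almost nothing to purge the population.

Recombination also produces a few wild-type offspring, and these must make up for the loss. Their descendants need a long time $t$ to accumulate a typical number of mutations, and only a fraction $r_0^t$ escape recombination for that long. If there are about $n$ families, this loop grows at a rate $\lambda$ with $n(r_0/\lambda)^t\approx1$. We can thus set $\lambda$ by choosing $n$.

The balance is stable for two reasons. The wild type feeds all families, and this outweighs the advantage that a common family gains by mating with itself. We also give different families different delays $t$, which damps oscillations.

Together the theorems give $\underline\lambda\le\lambda_*(r)\le\overline\lambda$. This settles the scope of Fact 2.

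**Corollary 1.** *Negative epistasis guarantees $\lambda\ge1$ at every stable balance if and only if $M=2$.*

*Proof.* If $M=2$, there is only one cut, and $\underline\lambda=1$. If $M\ge3$, no single cut separates all pairs of segments. At least two cuts then have positive probability, so $\overline\lambda<1$. ∎

**Corollary 2.** *If some most frequent cut isolates a single segment, then $\lambda_*(r)=\overline\lambda$. This always holds when $M\le3$. For $M$ independently assorting chromosomes without crossing over, $\lambda_*=2^{2-M}$. If such a population reproduces sexually with probability $\alpha>0$ and clonally otherwise, then $\lambda_*=1-\alpha+\alpha\,2^{2-M}$.*

**Example 1** (continued). With three chromosomes, sexual mean fitness at a balance is always at least half the asexual value, and no larger constant is valid. With two chromosomes it is always at least the asexual value. ⧫

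## 6 A General View

### 6.1 Incomplete Linkage

The map (1) depends smoothly on the fitnesses, the mutation probabilities and the law of transmission. By Lemma 1, the balances of Theorem 2 survive small changes in all of these, including rare back mutation and rare recombination inside segments.

Consider in particular a chromosome of map length $\ell>0$, with the loci at distinct positions. Each offspring switches between its two parents at the points of a Poisson process of rate one.

**Proposition 2.** *Over all placements of loci and all admissible landscapes, the infimum of $\lambda$ at stable balances is $e^{-\ell}$.*

*Proof.* At a balance, $\lambda\,y(\emptyset)=R(y)(\emptyset)\ge e^{-\ell}y(\emptyset)$, since $e^{-\ell}$ is the probability of no crossover.

For the converse, place $M$ segments at equally spaced points from one end of the chromosome to the other. Adjacent segments are separated with probability $c=\tfrac12\big(1-e^{-2\ell/(M-1)}\big)$, independently across intervals. Hence
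$$\overline\lambda=(1-c)^{M-1}+c(1-c)^{M-2}=(1-c)^{M-2},$$
which tends to $e^{-\ell}$ as $M\to\infty$. Apply Theorem 2, and then use Lemma 1 to move the loci of each segment to distinct nearby positions. ∎

### 6.2 Threshold Selection

In our counterexamples it matters which mutations an individual carries, and not only how many. The following elementary observation, for which we claim no novelty, shows that threshold selection is unaffected. It allows zero fitnesses.

**Proposition 3.** *Let $k\ge1$, and let $w(g)=1$ for $|g|\le k$ and $w(g)=0$ otherwise. Then $\lambda\ge1$ at every balance, for every recombination pattern.*

*Proof.* Put $h(g)=k-|g|$ and $h^+=\max(h,0)$. Recombination preserves the mean of $h$, and an offspring acquires no new mutation with probability at least $w^*$. Hence
$$\lambda\langle y,h\rangle\ge\langle R(y),h^+\rangle\ge\langle y,h\rangle>0.\qquad∎$$

## 7 Conclusion

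We asked whether negative epistasis is enough to keep recombination from increasing the mutation load. It is enough when the genome has two segments, and only then. For the standard genetic systems above, we also found the exact size of the worst possible loss.

Several questions remain open. We do not know $\lambda_*(r)$ when every most frequent cut has at least two segments on each side. Our balances are locally stable, and we have not determined their basins of attraction. Finally, our results do not decide whether $\lambda\ge1$ for every recombination pattern when fitness is a general log-concave function of the number of mutations.

## Appendix: Formal Proof of Theorem 2

### A.1 Proof Outline

We first make mutations from different families exactly lethal together, and rewrite the dynamics in terms of a random ancestral line (A.2). We then estimate the weights of these lines (A.3). The estimates give a fixed point (A.4) and exclude unstable eigenvalues (A.5). Finally, we make all fitnesses positive (A.6).

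Fix $r$ and $\lambda_0>\overline\lambda$, and put $\Lambda=\lambda_0/r_0>1$. The construction uses two integers, $T$ and $K$. All statements hold when $T$ is large and $K$ is sufficiently large in terms of $T$.

Positive constants $C,c$ depend only on $r$ and $\lambda_0$. We write $a\lesssim b$ for $|a|\le CT^Cb$. The symbol $\epsilon_T$ denotes any quantity that is $\lesssim\Lambda^{-T/2}$.

### A.2 The Landscape

For $\lambda>r_0$, $\Phi=(\Phi_I)_{I\in\mathcal C}$ and $J\subsetneq D$, define recursively
$$Y_J(\lambda,\Phi)=1+\sum_{\emptyset\ne I\subseteq J}\frac{\rho(I)\Phi_I}{\lambda-r_0}\,Y_{J\setminus I}(\lambda,\Phi).\tag{3}$$
Thus $Y_\emptyset=1$. The function $Y_J$ involves $\Phi_I$ only for $I\subseteq J$, and it is affine in $\Phi_J$ with slope $\rho(J)/(\lambda-r_0)$. At $\lambda=\lambda_0$ this slope is less than one. By induction on $|J|$, there is a unique $\Phi^0$ with $\Phi_J^0=Y_J(\lambda_0,\Phi^0)$ for all $J\in\mathcal C$, and $\Phi^0_J\ge1$. Put
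$$B_0=\frac{\lambda_0-r_0}{\sum_{I\in\mathcal C}r(I)\Phi^0_I\Phi^0_{I^c}}.$$

For each integer $t$ with $T\le t<2T$, take $n_t=\lceil B_0\Lambda^t/T\rceil$ families of *delay* $t$. Each family has $K^2$ loci in every segment. For a locus $i$ in a family of delay $t$, set
$$\theta=K^{-2/(2t+1)},\qquad \mu_i=\frac{1-\theta}{K\theta},\qquad w(\{i\})=\theta(1-\mu_i).$$
Set $e_{ii'}=1-\delta$ for two loci in the same family, and $e_{ii'}=\delta$ for loci in different families. For $0<\delta<1$ this landscape is admissible and strictly pairwise.

Until Section A.6 we take $\delta=0$ and work on the face of the simplex spanned by the viable genotypes. These are the subsets of single families. For a nonempty subset $g$ of family $j$, write
$$y(g)=y(\emptyset)\,K^{-|g|}\,u_j(g),$$
and put $u_j(\emptyset)=0$.

The next definitions refer to one family, whose index we often omit.

- To *thin* a genotype is to keep each of its mutations independently with probability $\theta$.
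- To *fill* a segment is to replace its content by a random subset of the family's loci in that segment, each included independently with probability $1/(K+1)$.
- $(E_Iv)(g)$ is the expected value of $v$ after the segments of $I$ in $g$ are filled.
- $\|v\|$ is the supremum norm, and $[v]=\max_{I\ne\emptyset}\|E_Iv\|\le\|v\|$.

Let $f$ be a thinning of $g$. For $I\in\mathcal C\cup\{\emptyset\}$, define
$$q(g)=\mathbf 1\{g\ne\emptyset\}\,\mathbb P(f=\emptyset),\qquad (S_Iv)(g)=\mathbb E\big[\mathbf 1\{f\ne\emptyset,\ f_I=\emptyset\}\,(E_Iv)(f)\big].$$
Define also
$$\mathcal B(u,v)(g)=\sum_{I\in\mathcal C}r(I)\,\mathbb E\big[\mathbf 1\{f_I\ne\emptyset,\ f_{I^c}\ne\emptyset\}\,(E_Iu)(f)\,(E_{I^c}v)(f)\big].$$
The map $\mathcal B$ is symmetric and bilinear, and $\|\mathcal B(u,v)\|\le[u][v]$.

Let $Q=(1+1/K)^{K^2}$. For $J\subsetneq D$, put
$$X_J=Q^{-|J^c|}+\sum_j(E_{J^c}u_j)(\emptyset),\qquad B=X_\emptyset,\qquad \Phi_J=X_J/B.\tag{4}$$

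**Lemma 2.** *In these coordinates the dynamics (1) are*
$$u_j'=q_j+\mathcal T_ju_j+\frac{\mathcal B_j(u_j,u_j)}{\lambda B},\qquad \lambda=r_0+B\sum_{I\in\mathcal C}r(I)\Phi_I\Phi_{I^c},\tag{5}$$
*where $\mathcal T=\sum_{I\in\mathcal C\cup\{\emptyset\}}c_IS_I$, with $c_\emptyset=r_0/\lambda$ and $c_I=\rho(I)\Phi_I/\lambda$ for $I\in\mathcal C$. At a fixed point, this $\lambda$ equals $\lambda(y)$.*

*Proof.* Let $N=y/y(\emptyset)$, and let $|N|$ be its total mass. Summing over the segments of $I^c$ gives
$$N_I(\emptyset)=Q^{|I^c|}X_I,\qquad |N|=Q^MB.$$
For $f$ in family $j$ with $f_I\ne\emptyset$, it gives
$$N_I(f_I)=K^{-|f_I|}\,Q^{|I^c|}\,(E_{I^c}u_j)(f).$$

Put $x=R(y)/y(\emptyset)=\sum_Ir(I)\,N_I\otimes N_{I^c}/|N|$. The powers of $Q$ cancel, and $x(\emptyset)$ is the $\lambda$ of (5). For nonempty $f$ in family $j$,
$$\begin{aligned}K^{|f|}x(f)=r_0u_j(f)&+\sum_{I\in\mathcal C:\,f_I=\emptyset}\rho(I)\Phi_I\,(E_Iu_j)(f)\\&+\frac1B\sum_{I\in\mathcal C:\,f_I\ne\emptyset\ne f_{I^c}}r(I)\,(E_Iu_j)(f)\,(E_{I^c}u_j)(f).\end{aligned}$$

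For $f\subseteq g$ in family $j$,
$$K^{|g|}A(g,f)K^{-|f|}=\theta^{|f|}(1-\theta)^{|g|-|f|},$$
which is the probability that $g$ thins to $f$. Since $N'=Ax/x(\emptyset)$, equation (5) follows. At a fixed point, the $\emptyset$ entry of (1) gives $\lambda(y)=x(\emptyset)$. ∎

### A.3 Ancestral Lines

In this section $\lambda$ and $\Phi$ are free parameters, with $|\lambda-\lambda_0|\le T^{-2}$ and $|\Phi_I-\Phi_I^0|\le1/2$. We fix a family of delay $t$.

After $s$ thinnings, a filled segment holds a binomial number of mutations with mean $K^2\theta^s/(K+1)$. As $K\to\infty$, this mean tends to infinity for $s\le t$ and to zero for $s\ge t+1$. Therefore:

> $(\ast)$ With probability tending to one, a filled segment is nonempty after $t$ thinnings and empty after $t+1$.

A *word* is a sequence $W=(I_1,\dots,I_k)$ of letters from $\mathcal C\cup\{\emptyset\}$, of length $|W|=k\ge0$. Put $c(W)=\prod_sc_{I_s}$ and $S_W=S_{I_1}\cdots S_{I_k}$. Then
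$$\mathcal T^k=\sum_{|W|=k}c(W)S_W.$$

The number $(S_Wq)(g)$ is the probability that the following experiment succeeds. Start from $g$. At step $s=1,\dots,k$, thin the genotype, require the result to be nonempty but empty on $I_s$, and then fill $I_s$. Finally, require that one more thinning turns the genotype from nonempty to empty.

For $J\subsetneq D$, a *$J$-head* is a word whose nonempty letters are disjoint subsets of $J$, and whose last letter is nonempty. The word of length zero also counts as a $J$-head. Splitting at the first nonempty letter and comparing with (3) gives
$$\sum_{J\text{-heads }H}c(H)=Y_J(\lambda,\Phi).$$
At most $(k+1)^M$ words of length $k$ have pairwise disjoint letters, and each of them has weight at most $C(r_0/\lambda)^k$. In particular, $\sum_H|H|\,c(H)\le C$.

Let $\chi_J(W)=1$ if $W$ is a $J$-head followed by exactly $t$ empty letters, and let $\chi_J(W)=0$ otherwise.

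**Lemma 3.** *Uniformly in $(\lambda,\Phi)$:*

(a) $\sum_{k\ge k_0}(1+k)\|\mathcal T^k\|\lesssim\Lambda^{-k_0}$ *for* $0\le k_0\le3T$.

(b) $\big[\sum_W(1+|W|)\,c(W)\,S_Wq\big]\lesssim\Lambda^{-t}$.

(c) $\sum_W(1+|W|)\,c(W)\,\big|(E_{J^c}S_Wq)(\emptyset)-\chi_J(W)\big|\lesssim\Lambda^{-t-T}$ *for each* $J\subsetneq D$.

*Proof.* For fixed $T$ there are finitely many words of length at most $3T$, and their weights are bounded independently of $K$. Any error attached to these words that vanishes as $K\to\infty$ can therefore be absorbed into the stated bounds.

(a) Suppose that $|W|\le T$ and that two letters of $W$ share a segment. That segment must become empty within $T\le t$ thinnings of being filled, so $\|S_W\|\to0$ by $(\ast)$. Counting the remaining words gives $\|\mathcal T^k\|\le CT^M\Lambda^{-k}$ for $k\le T$. By submultiplicativity,
$$\|\mathcal T^k\|\le(CT^M)^{1+k/T}\Lambda^{-k}\quad\text{for all }k.$$
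Since $(CT^M)^{1/T}\to1$, summation proves (a).

(b) Suppose that $|W|<t$ and that the experiment starts with a filled segment. Success requires that segment to become empty within $t$ thinnings, so $[S_Wq]\to0$. The words with $|W|\ge t$ are covered by (a).

(c) The words with $|W|>t+T$ contribute $\lesssim\Lambda^{-t-T}$. This follows from (a) for the first term inside the absolute value, and from the count of words with disjoint letters for the second.

Now let $k=|W|\le t+T$, and let $s$ be the position of the last nonempty letter, or $0$ if there is none. The experiment starts with $J^c$ filled and $J$ empty. By $(\ast)$, its probability of success tends to zero unless $k=s+t$.

If $k=s+t$, then $s\le T\le t$. With probability tending to one, every segment that has been filled then remains nonempty through step $s$. The probability of success thus tends to one if no letter contains a previously filled segment, and to zero otherwise. In all cases it tends to $\chi_J(W)$. ∎

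In particular, $\mathcal G=\sum_{k\ge0}\mathcal T^k$ satisfies $\|\mathcal G\|\lesssim1$ and $[\mathcal Gq]\lesssim\Lambda^{-t}$.

### A.4 Existence of the Balance

Let $t_j$ be the delay of family $j$. Let $\Omega$ be the compact convex set of triples $\big(\lambda,\Phi,(e_j)_j\big)$ with $e_j(\emptyset)=0$ and
$$|\lambda-\lambda_0|\le T^{-2},\qquad|\Phi_J-\Phi_J^0|\le C_1^{|J|}T^{-2},\qquad0\le e_j\le\Lambda^{-t_j-T/2}.$$
The constant $C_1$ is chosen below.

Given a point of $\Omega$, put $u_j=\mathcal G_j(q_j+e_j)$, and compute $X_J$ and $B$ from (4). Then $[u_j]\lesssim\Lambda^{-t_j}$. By Lemma 3(c) and the bound $n_t\le C\Lambda^t$,
$$X_J=\widehat B(\lambda)\,Y_J(\lambda,\Phi)+\epsilon_T,\tag{6}$$
where
$$\widehat B(\lambda)=\sum_tn_t\Big(\frac{r_0}\lambda\Big)^t=\frac{B_0}T\sum_{t=T}^{2T-1}\Big(\frac{\lambda_0}\lambda\Big)^t+\epsilon_T.$$
In particular, $B=B_0+O(1/T)$. Define new values
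$$\tilde\Phi_J=\frac{X_J}B,\qquad\tilde e_j=\frac{\mathcal B_j(u_j,u_j)}{\lambda B},\qquad\tilde\lambda=r_0+B\sum_{I\in\mathcal C}r(I)\tilde\Phi_I\tilde\Phi_{I^c}.$$

We have $0\le\tilde e_j\lesssim\Lambda^{-2t_j}$, so $\tilde e_j$ lies in the required range. By (6), $\tilde\Phi_J=Y_J(\lambda,\Phi)+\epsilon_T$. The triangular form of (3) then gives
$$|\tilde\Phi_J-\Phi_J^0|\le\Big(\frac{\rho(J)}{\lambda_0-r_0}\,C_1^{|J|}+C\,C_1^{|J|-1}\Big)T^{-2},$$
with $C$ independent of $C_1\ge1$. Since $\rho(J)<\lambda_0-r_0$, a large $C_1$ keeps $\tilde\Phi$ in the required range as well.

By the definition of $B_0$,
$$\tilde\lambda-r_0=(\lambda_0-r_0)\,\frac{\widehat B(\lambda)}{B_0}\,\big(1+O(T^{-2})\big).$$
The ratio $\widehat B(\lambda)/B_0$ is at most $1-c/T$ at $\lambda=\lambda_0+T^{-2}$, and at least $1+c/T$ at $\lambda=\lambda_0-T^{-2}$. Hence $\tilde\lambda<\lambda_0$ at the upper endpoint, and $\tilde\lambda>\lambda_0$ at the lower endpoint.

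Replace $\tilde\lambda$ by the nearest point of $[\lambda_0-T^{-2},\lambda_0+T^{-2}]$. This gives a continuous self-map of $\Omega$, which has a fixed point by Brouwer's theorem. The endpoint inequalities show that its $\lambda$ is interior to the interval, so $\tilde\lambda=\lambda$. We have obtained a nonnegative fixed point of (5), with
$$|\lambda-\lambda_0|\le T^{-2},\qquad[u_j]\lesssim\Lambda^{-t_j},\qquad\|e_j\|\lesssim\Lambda^{-2t_j}.$$

### A.5 The Linear Approximation

Suppose that the Jacobian of (5) at this fixed point has an eigenvector $v=(v_j)_j$ with eigenvalue $z$, where $|z|\ge1$. Let $\kappa$, $\beta$ and $\phi_I$ be the derivatives of $\log\lambda$, $\log B$ and $\log\Phi_I$ in the direction $v$. Put $\phi_\emptyset=0$, and let
$$\xi=\max\big(|\kappa|,\ |\beta|,\ \max_I|\phi_I|\big).$$

*Step 1: the eigenvector.* In each family,
$$zv=\mathcal Tv+\dot{\mathcal T}u+\dot e,$$
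where
$$\dot{\mathcal T}=\sum_I(\phi_I-\kappa)\,c_IS_I,\qquad\dot e=\frac{2\mathcal B(u,v)}{\lambda B}-(\kappa+\beta)\,e.$$
Hence $v=\sum_{s\ge1}z^{-s}\mathcal T^{s-1}(\dot{\mathcal T}u+\dot e)$. Substituting $u=\mathcal Gq+\mathcal Ge$ gives
$$v=\sum_Wc(W)\,m(W)\,S_Wq+h,\qquad m(W)=\sum_{s=1}^{|W|}z^{-s}(\phi_{I_s}-\kappa).\tag{7}$$
Here $|m(W)|\le2\xi|W|$. By Lemma 3(a), the remainder satisfies
$$\|h\|\lesssim\xi\Lambda^{-2t}+\Lambda^{-t}[v].$$

Lemma 3(b) now gives $[v]\lesssim\xi\Lambda^{-t}+\Lambda^{-t}[v]$. For large $T$ the last term can be absorbed on the left, so $[v]\lesssim\xi\Lambda^{-t}$ and $\|h\|\lesssim\xi\Lambda^{-2t}$. If $\xi=0$, then $v=0$ by (7). We may therefore normalise $\xi=1$.

*Step 2: reduction to one equation.* Put $p_t=n_t(r_0/\lambda)^t/\widehat B(\lambda)$. These weights sum to one, and $p_t=T^{-1}\big(1+O(1/T)\big)$. Define
$$\psi=\sum_tp_tz^{-t},\qquad\sigma=\sum_tp_t\sum_{s=1}^tz^{-s}.$$
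Then $|\psi|\le1$, $|\sigma|\le2T$ and $(z-1)\sigma=1-\psi$.

By (4), the derivative of $X_J$ in the direction $v$ is $\dot X_J=\sum_j(E_{J^c}v_j)(\emptyset)$. By (7) and Lemma 3(c),
$$\dot X_J=\widehat B(\lambda)\sum_{J\text{-heads }H}c(H)\big(m(H)-\kappa\sigma z^{-|H|}\big)+\epsilon_T.$$
Taking $J=\emptyset$ gives
$$\beta=-\kappa\sigma+\epsilon_T.\tag{8}$$

For $J\in\mathcal C$ we have $\dot X_J=B\Phi_J(\beta+\phi_J)$ and $\Phi_J=\sum_Hc(H)+\epsilon_T$. Using (8) and the identity $\sigma(1-z^{-k})=(1-\psi)\sum_{s=1}^kz^{-s}$, we obtain
$$\Phi_J\phi_J=\sum_{J\text{-heads }H}c(H)\sum_{s=1}^{|H|}z^{-s}(\phi_{I_s}-\kappa\psi)+\epsilon_T.$$

On the right, $\phi_J$ appears only in heads whose sole nonempty letter is $J$. Its total coefficient is $\Phi_J\rho(J)/(\lambda z-r_0)$, which has modulus at most $(1-c)\Phi_J$. Every other $\phi_I$ that appears has $I\subsetneq J$, and all coefficients are bounded by $C$. Induction on $|J|$ therefore gives
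$$|\phi_J|\le C|\kappa\psi|+\epsilon_T.\tag{9}$$

Since $\xi=1$, equations (8) and (9) force $|\kappa|\ge c/T$. Differentiating the second equation of (5) gives
$$\Big|\frac{\lambda\kappa}{\lambda-r_0}-\beta\Big|\le2\max_J|\phi_J|.$$
Substituting (8) and (9), and dividing by $|\kappa|$, we find
$$\Big|\frac\lambda{\lambda-r_0}+\sigma\Big|\le C|\psi|+\epsilon_T.\tag{10}$$

*Step 3: inequality (10) fails for large $T$.* Suppose that it holds along a sequence $T\to\infty$, with numbers $z=z_T$ satisfying $|z|\ge1$. For $z\ne1$, summing a geometric series gives
$$|\psi|\le\frac2{T|z-1|}+O(1/T).\tag{11}$$
After passing to a subsequence, one of the following two cases holds.

1. *$|z-1|$ is bounded away from zero.* Then $\psi\to0$, so the right side of (10) tends to zero. The left side equals
$$\Big|\frac{\lambda z-r_0}{(\lambda-r_0)(z-1)}\Big|+o(1).$$
This is at least $1/2+o(1)$, because $|\lambda z-r_0|\ge(\lambda-r_0)|z|$ and $|z-1|\le2|z|$. This is a contradiction.

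2. *$z\to1$.* Write $z=e^{x/T}$, with $\operatorname{Re}x\ge0$ and $x/T\to0$. If $|x|\to\infty$, then $\psi\to0$ by (11), and so $|\sigma|=|1-\psi|/|z-1|\to\infty$. Otherwise we may assume that $x\to x_0$, and then
$$\frac\sigma T\to\int_1^2\!\!\int_0^\tau e^{-x_0s}\,ds\,d\tau.$$
This limit is $3/2$ if $x_0=0$. If $x_0\ne0$, it equals $\big(1-\int_1^2e^{-x_0\tau}d\tau\big)/x_0$, which is nonzero because the last integral has modulus less than one. So $|\sigma|\to\infty$ in either event, while the right side of (10) stays bounded. This is again a contradiction.

For large $T$, every eigenvalue therefore has modulus less than one.

### A.6 Removing the Lethal Genotypes

Fix such a $T$ with $T^{-2}<\varepsilon/2$, and fix a corresponding $K$. At $\delta=0$, the map (1) sends a neighbourhood of our fixed point in the full simplex into the viable face. The nonzero eigenvalues of its Jacobian are therefore eigenvalues of the restriction to that face, and they have modulus less than one.

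Near the fixed point, (1) is a smooth function of $(y,\delta)$. By Lemma 1, for small $\delta>0$ it has a stable fixed point nearby, with $y(\emptyset)>0$ and $|\lambda-\lambda_0|<\varepsilon$. This is a stable balance on a strictly pairwise admissible landscape. ∎
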